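\documentclass[12pt,leqno,a4paper]{amsart}
\usepackage{amssymb,enumerate}

\newcommand{\FF}{{\mathbb{F}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\bG}{{\mathbf{G}}}
\newcommand{\fS}{{\mathfrak{S}}}
\newcommand{\fA}{{\mathfrak{A}}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\IBr}{\operatorname{IBr}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\dl}{\operatorname{dl}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\AGL}{\operatorname{AGL}}
\newcommand{\GaL}{\Gamma\mathrm{L}}
\newcommand{\AGaL}{\mathrm{A}\Gamma\mathrm{L}}
\let\vhi=\varphi
\let\la=\lambda

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
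\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmA}{Theorem}
\newtheorem{corA}[thmA]{Corollary}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Heights in projective indecomposable characters]{Heights in projective indecomposable\\ characters and defect groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that a $p$-block of a finite $p$-solvable group has metabelian defect
groups as soon as all irreducible constituents of one of its projective
indecomposable characters have height zero. This is best possible for every
prime, and it is a special case of a bound in terms of the number of
constituents of positive height. We also show that there is no absolute bound
on the derived length for simple groups of Lie type, and that for symmetric
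groups there is none even when the prime is fixed. This answers questions of
Cossey.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}   \label{sec:intro}

The heights of the irreducible characters in a $p$-block $B$ of a finite group
$G$ reflect the structure of a defect group $D$ of $B$. The best known instance
is Brauer's height zero conjecture, by which $D$ is abelian exactly when all
characters in $\Irr(B)$ have height zero. Its proof was completed for
$p$-solvable groups by Gluck--Wolf \cite{GW84}, and in general by
Kessar--Malle \cite{KM13}, Ruhstorfer \cite{Ru25} and
Malle--Navarro--Schaeffer Fry--Tiep \cite{MNST}.

Here we study how much of $D$ can be seen in a single column of the
decomposition matrix. For $\vhi\in\IBr(B)$ let
$\Phi_\vhi=\sum_\chi d_{\chi\vhi}\chi$ be the corresponding projective
indecomposable character, let $\Irr(\vhi)$ be the set of its irreducible
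constituents, and let $k_+(\vhi)$ be the number of members of $\Irr(\vhi)$ of
positive height. We write $\dl(D)$ for the derived length of $D$.

This setting was introduced by Cossey \cite{Co26}. For $G$ solvable and $\vhi$
of height zero, \cite[Thms~1.2 and~3.2]{Co26} assert that
$\dl(D)\le k_+(\vhi)+c$, with $c=2$ for $p=2$, $c=3$ for $p=3$ and $c=1$ for
$p\ge5$. In \cite[Sect.~4]{Co26} he asks whether derived length~$3$ occurs for
$p=3$ and $k_+(\vhi)=0$, and what remains true for $p$-solvable groups, for
symmetric groups and for arbitrary finite groups. Our main result answers the
first two questions:

\begin{thmA}   \label{thm:main}
 Let $G$ be a finite $p$-solvable group, $B$ a $p$-block of $G$ with defect
 group $D$, and $\vhi\in\IBr(B)$ such that $\Irr(\vhi)$ contains a character of
 height zero. Then
 $$\dl(D)\le k_+(\vhi)+2.$$
 In particular, if all characters in $\Irr(\vhi)$ have height zero, then $D$ is
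 metabelian.
\end{thmA}

By the Fong--Swan theorem the hypothesis holds whenever $\vhi$ has height zero.
The constant~$2$ cannot be lowered for any prime, not even for solvable groups
and the trivial Brauer character (Example~\ref{exmp:sharp}). Thus the value
$c=1$ claimed for $p\ge5$ in \cite{Co26} is not correct as it stands; see
Remark~\ref{rem:cossey}. It does hold for $k_+(\vhi)=0$ under a restriction on
the rank:

\begin{corA}   \label{cor:rank}
 In the situation of Theorem~$\ref{thm:main}$ assume that $p\ge5$ and
 $k_+(\vhi)=0$. If $D$ has no elementary abelian section of order $p^p$, then
 $D$ is abelian.
\end{corA}

For symmetric groups it was suggested in \cite[Sect.~4]{Co26} that the condition
$k_+(\vhi)=0$ alone, without any assumption on the height of $\vhi$, might force
$D$ to be abelian. In fact it does not even bound the derived length:

\begin{thmA}   \label{thm:Sn}
 For every prime $p$ and every $j\ge1$ there is a $p$-block $B$ of a symmetric
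 group with defect groups of derived length $j$, and $\vhi\in\IBr(B)$ with
 $k_+(\vhi)=0$.
\end{thmA}

Nor does the assumption that $\vhi$ has height zero give an absolute bound for
arbitrary finite groups:

\begin{thmA}   \label{thm:PSL}
 Let $n\ge3$ be odd and $p>n^2$ be a prime. Then $\PSL_n(p)$ has an irreducible
 $p$-Brauer character $\vhi$ of height zero with $k_+(\vhi)=0$, lying in a block
 whose defect groups have derived length $\lceil\log_2n\rceil$.
\end{thmA}

We do not know whether $\dl(D)$ is bounded in terms of $p$ alone when $\vhi$ has
height zero and $k_+(\vhi)=0$.

The proof of Theorem~\ref{thm:main} uses only one property of $\Phi_\vhi$, namely
that it vanishes on $p$-singular elements. A relative form of this property is
inherited by Clifford correspondents, and this reduces the problem to linear
groups all of whose orbits have length prime to $p$. For these we invoke the work
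of Giudici--Liebeck--Praeger--Saxl--Tiep \cite{GLPST}, which depends on the
classification of finite simple groups. The reduction to orbit lengths and the
way we count constituents of positive height follow the plan of \cite{Co26},
but we use none of the results stated there.

In Section~\ref{sec:vanish} we set up the Clifford theory, and in
Section~\ref{sec:linear} we treat the linear groups that arise.
Theorem~\ref{thm:main} and Corollary~\ref{cor:rank} are derived in
Section~\ref{sec:psolv}. Sections~\ref{sec:Sn} and~\ref{sec:Lie} are independent
of these and contain the proofs of Theorems~\ref{thm:Sn} and~\ref{thm:PSL}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{On characters vanishing on $p$-singular cosets}   \label{sec:vanish}

\subsection{Notation and basic definitions}
All groups in Sections~\ref{sec:vanish}--\ref{sec:Sn} are finite, and $p$ is a
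fixed prime. Our references are \cite{Is76} for ordinary characters and
\cite{Na98} for blocks. If $G$ acts on a set, then $G_x$ is the stabiliser of
the point $x$. For $M\unlhd G$ and a character $\Psi$ of $G$, we say that
$\theta\in\Irr(M)$ \emph{lies under} $\Psi$ if it is a constituent of the
restriction $\Psi_M$.

\begin{defn}   \label{def:adm}
 Let $N\unlhd G$ and let $\Psi$ be a character of $G$. We call $(G,N,\Psi)$ an
 \emph{admissible triple} if
 \begin{enumerate}[\rm(1)]
  \item $\Psi(g)=0$ whenever the order of $gN\in G/N$ is divisible by $p$; and
  \item $\Psi$ has an irreducible constituent of $p'$-degree.
 \end{enumerate}
 We write $k(\Psi)$ for the number of distinct irreducible constituents of $\Psi$
 of degree divisible by $p$. A group is called \emph{flat} if it is isomorphic to
 $G/N$ for some admissible triple $(G,N,\Psi)$ with $k(\Psi)=0$.
\end{defn}

Note that if $(G,N,\Psi)$ is admissible and $N\le M\unlhd G$, then $(G,M,\Psi)$
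is admissible as well.

\subsection{Clifford theory}
For $M\unlhd G$ and $\theta\in\Irr(M)$ let $\Psi^{[\theta]}$ be the sum, with
multiplicities, of the irreducible constituents of $\Psi_{G_\theta}$ which lie
over $\theta$.

\begin{lem}   \label{lem:cliff}
 Let $(G,N,\Psi)$ be admissible and $N\le M\unlhd G$. Assume that
 $\theta\in\Irr(M)$ lies under a constituent of $\Psi$ of $p'$-degree. Then
 $|G:G_\theta|$ and $\theta(1)$ are prime to $p$, the triple
 $(G_\theta,M,\Psi^{[\theta]})$ is admissible, and $k(\Psi^{[\theta]})$ is the
 number of irreducible constituents of $\Psi$ over $\theta$ of degree divisible
 by~$p$.
\end{lem}

\begin{proof}
By the Clifford correspondence \cite[Thm~6.11]{Is76} and Frobenius reciprocity,
induction is a bijection from the irreducible constituents of $\Psi^{[\theta]}$
to those of $\Psi$ over $\theta$. It multiplies degrees by $|G:G_\theta|$, and all
these degrees are multiples of $\theta(1)$. This gives every assertion except
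condition~(1). Let $e_\theta\in\CC M$ be the central idempotent of $\theta$. Then
$\Psi^{[\theta]}(t)=\Psi(e_\theta t)$ for $t\in G_\theta$. If $tM$ has order
divisible by $p$, then every element of $Mt$ has order divisible by $p$ modulo
$N$, so $\Psi(e_\theta t)=0$.
\end{proof}

\begin{lem}   \label{lem:ext}
 Let $(G,N,\Psi)$ be admissible, and assume that $\rho\in\Irr(N)$ is
 $G$-invariant and lies under a constituent of $\Psi$ of $p'$-degree. Let $Q=M/N$
 be a normal $p$-subgroup of $G/N$. Then:
 \begin{enumerate}[\rm(a)]
  \item $\rho$ has a $G$-invariant extension $\theta$ to $M$, and
   $\beta\mapsto\theta\beta$ is a $G$-equivariant bijection from $\Irr(Q)$ to the
   set of irreducible characters of $M$ over $\rho$; and
  \item $\theta\beta$ lies under $\Psi$ for every $\beta\in\Irr(Q)$.
 \end{enumerate}
\end{lem}

\begin{proof}
Let $\chi$ be a constituent of $\Psi$ over $\rho$ of $p'$-degree, and let
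$\theta_1\in\Irr(M)$ lie under $\chi$. Then $\theta_1$ has $p'$-degree and $M/N$
is a $p$-group, so $\theta_1$ extends $\rho$. By Gallagher's theorem
\cite[Cor.~6.17]{Is76}, the abelian $p$-group $\Lambda=\Hom(Q,\CC^\times)$ acts
regularly on the set of extensions of $\rho$ to $M$, and $G$ acts on this set by
affine transformations. The $G$-orbit
$\{\theta_1\la_1,\ldots,\theta_1\la_m\}$ of $\theta_1$ has length $m$ prime to
$p$. So there is a unique $\la\in\Lambda$ with $\la^m=\la_1\cdots\la_m$. The
barycentre $\theta:=\theta_1\la$ of the orbit is $G$-invariant, and (a) follows by
Gallagher's theorem. As $\Psi_M$ vanishes outside $N$, we have
$$\langle\Psi_M,\theta\beta\rangle=\frac{\beta(1)}{|Q|}\,
  \langle\Psi_N,\rho\rangle>0,$$
which proves~(b).
\end{proof}

\begin{lem}   \label{lem:flat}
 Let $X$ be a flat group and $Q=O_p(X)$. Then:
 \begin{enumerate}[\rm(a)]
  \item all quotients and all normal subgroups of $X$ are flat;
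  \item $Q$ is abelian; and
  \item $X$ has a flat subgroup of $p'$-index all of whose orbits on $\Irr(Q)$
   have $p'$-length.
 \end{enumerate}
\end{lem}

\begin{proof}
Write $X=G/N$ with $(G,N,\Psi)$ admissible and $k(\Psi)=0$. For
$N\le L\unlhd G$ all irreducible constituents of $\Psi_L$ have $p'$-degree, so the
triples $(G,L,\Psi)$ and $(L,N,\Psi_L)$ give~(a).

Let $\rho\in\Irr(N)$ lie under $\Psi$. By Lemma~\ref{lem:cliff}, $G_\rho/N$ is
flat and of $p'$-index in $X$, so it contains $Q$. Apply Lemma~\ref{lem:ext} to
$(G_\rho,N,\Psi^{[\rho]})$. For every $\beta\in\Irr(Q)$ the character
$\theta\beta$ lies under an irreducible character of $G_\rho$ of $p'$-degree. Hence
$\beta$ is linear and its $G_\rho$-orbit has $p'$-length. This shows (b) and~(c).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{On linear groups with orbits of $p'$-length}   \label{sec:linear}

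\subsection{$p$-Exceptional groups}
Let $V=\FF_p^d$. A subgroup of $\GL(V)$ is \emph{$p$-exceptional} if its order is
divisible by $p$ and all its orbits on $V$ have $p'$-length. We need the following
part of \cite[Thms~1, 2 and~3]{GLPST}.

\begin{thm}[Giudici--Liebeck--Praeger--Saxl--Tiep]   \label{thm:GLPST}
 Let $H\le\GL(V)$ be irreducible and $p$-exceptional with $H=O^{p'}(H)$.
 \begin{enumerate}[\rm(a)]
  \item If $H$ is primitive, then $H$ is transitive on $V\setminus\{0\}$, or
   $H\le\GaL_1(p^d)$, or $H$ has a non-abelian composition factor of order
   divisible by $p$.
  \item If $H$ is imprimitive, then it preserves a decomposition
   $V=V_1\oplus\cdots\oplus V_r$, $r>1$, such that the stabiliser of $V_1$ is
   transitive on $V_1\setminus\{0\}$. The permutation group $K$ induced on the
   summands has order divisible by $p$, and either $K\ge\fA_r$ with
   $r\equiv-1\pmod p$, or $(p,r,K)$ is one of
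   $$(2,5,D_{10}),\qquad(3,8,\AGaL_1(8)),\qquad(3,8,\AGL_3(2)).$$
 \end{enumerate}
\end{thm}

\begin{lem}   \label{lem:trans}
 Let $X\le\GL_d(p)$ be $p$-solvable of order divisible by $p$ and transitive on
 the non-zero vectors. Then $X\le\GaL_1(p^d)$, or $p^d=9$ and $X$ is $\SL_2(3)$ or
 $\GL_2(3)$.
\end{lem}

\begin{proof}
If $d=2$ then $X$ contains $\SL_2(p)$, being irreducible of order divisible by
$p$. So $p\le3$, and the claim follows since $\SL_2(2)=\GaL_1(4)$. Now assume that
$d>2$ and that $X$ is not contained in $\GaL_1(p^d)$. By Hering's theorem (see
\cite[Appendix~1]{Li87}) one of the following holds:
\begin{itemize}
 \item $X$ has a normal subgroup $\SL_a(q)$, $\Sp_a(q)$ or $G_2(q)'$ in its
  natural representation, of dimension $a\ge2$ over $\FF_q$, where $q^a=p^d$;
 \item $X$ has a normal subgroup $\fA_6$ or $\fA_7$ with $p^d=2^4$, or
  $\SL_2(5)$ with $p^d=3^4$, or $\SL_2(13)$ with $p^d=3^6$;
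 \item $p^d=3^4$ and $X$ has a normal $2$-subgroup $R$ with $X/R\le\fS_5$.
\end{itemize}
In the last case $|X/R|$ is divisible by~$3$, and also by~$5$ because $X$ is
transitive on $80$ vectors; thus $X/R\ge\fA_5$. So in none of the cases is $X$
$p$-solvable.
\end{proof}

\begin{cor}   \label{cor:exc}
 Let $H$ be as in Theorem~$\ref{thm:GLPST}$ and $p$-solvable. Then one of the
 following holds:
 \begin{enumerate}[\rm(1)]
  \item $H\le\GaL_1(p^d)$ and $p$ divides $d$;
  \item $p^d=9$ and $H=\SL_2(3)$; or
  \item $H$ is as in Theorem~{\rm\ref{thm:GLPST}(b)}, and $(p,r,K)$ is one of
   $(2,3,\fS_3)$, $(2,5,D_{10})$, $(3,8,\AGaL_1(8))$.
 \end{enumerate}
\end{cor}

\begin{proof}
For primitive $H$ combine Theorem~\ref{thm:GLPST}(a) with Lemma~\ref{lem:trans}.
For imprimitive $H$ note that $\AGL_3(2)$ is not $3$-solvable. If $K\ge\fA_r$,
then $r\ge p$ and $r\equiv-1\pmod p$, so $r\ge2p-1$. As $K$ is $p$-solvable we
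also have $r\le4$, whence $p=2$ and $K=\fS_3$.
\end{proof}

\subsection{Flat stabilisers}
The groups in Corollary~\ref{cor:exc}(3) may have non-abelian Sylow
$p$-subgroups. We now show that this does not happen when the stabilisers of
vectors are flat.

\begin{lem}   \label{lem:top}
 Let $Y$ be a flat group with normal subgroups $B_0\le B$ such that $B_0$ has a
 normal $p$-complement, $B/B_0$ is abelian of exponent dividing $p-1$, and
 $|Y:B|=p$. Then $Y$ has abelian Sylow $p$-subgroups.
\end{lem}

\begin{proof}
We use induction on $|Y|$. The hypotheses pass to $Y/O_{p'}(Y)$ and to flat
subgroups of $p'$-index. By Lemma~\ref{lem:flat} we may therefore assume that
$O_{p'}(Y)=1$ and that all orbits of $Y$ on $\Irr(Q)$ have $p'$-length, where
$Q=O_p(Y)$ is abelian. Then $B_0$ is a $p$-group, of index $p$ in a Sylow
$p$-subgroup of $Y$. If $Q>B_0$ we are done.

So suppose that $Q=B_0$. Then $Y/Q=A\rtimes\langle t\rangle$ with $A=B/B_0$ and
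$t$ of order $p$, and $t$ acts non-trivially on $A$ since $O_p(Y/Q)=1$. As $Y$ is
$p$-solvable and $O_{p'}(Y)=1$, we have $C_Y(Q)=Q$. Thus the $p'$-group $A$ acts
faithfully on $\Irr(Q)$, and hence on the $\FF_p$-space
$W=\{\la\in\Irr(Q)\mid\la^p=1\}$. This action is diagonalisable, and by
faithfulness the occurring eigencharacters generate $\Hom(A,\FF_p^\times)$. So one
of them, say $\mu$, is not fixed by $t$, and its stabiliser in $Y/Q$ is $A$. The
stabiliser of a non-zero $\mu$-eigenvector in $W$ is then contained in $A$. This
gives an orbit of length divisible by $p$, a contradiction.
\end{proof}

\begin{prop}   \label{prop:key}
 Let $H$ be a $p$-solvable group with $O_p(H)=1$ acting faithfully on an abelian
 $p$-group $A$. Assume that $H_a$ is flat and of $p'$-index in $H$ for all
 $1\ne a\in A$. Then $H$ has abelian Sylow $p$-subgroups.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:flat}(a) the hypotheses pass to normal subgroups of $H$, so we
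may assume that $H=O^{p'}(H)$. The elements acting trivially on all
$H$-composition factors of $A$ form a normal $p$-subgroup, which is trivial. It
therefore suffices to show that $\bar H=H/C_H(V)$ has abelian Sylow $p$-subgroups
for every such composition factor $V$.

For $0\ne v\in V$ choose a preimage $a\in A$. The image of $H_a$ in $\bar H$ is a
flat subgroup of $p'$-index fixing $v$. In particular, if $\bar H\ne1$ then
$\bar H=O^{p'}(\bar H)$ is $p$-exceptional and Corollary~\ref{cor:exc} applies. In
cases (1) and~(2) the Sylow $p$-subgroups of $\bar H$ are cyclic.

Assume we are in case~(3). Let $X_i$ be the group induced on $V_i$ by its
stabiliser. By Lemma~\ref{lem:trans}, either $X_i$ has a normal $p$-complement, in
which case we put $X_i^0=X_i$, or $p=3$ and $X_i=\GL_2(3)$, in which case we put
$X_i^0=\SL_2(3)$. Let $B\le\prod_iX_i$ be the kernel of $\bar H\to K$ and set
$B_0=B\cap\prod_iX_i^0$. Then $B_0\unlhd\bar H$ has a normal $p$-complement, and
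$B/B_0$ is abelian of exponent dividing $p-1$.

Let $\Delta\subseteq\{1,\ldots,r\}$ have one element if $p=2$, and two elements if
$p=3$. Its setwise stabiliser $K_\Delta$ has order $2$, respectively $6$, so it has
a normal Sylow $p$-subgroup of order $p$. Choose $v\in V$ whose non-zero components
are exactly those indexed by $\Delta$, and let $Y\le\bar H$ be a flat subgroup of
$p'$-index fixing $v$. The image of $Y$ in $K$ lies in $K_\Delta$ and has order
divisible by $p$. Hence $Y$ has a normal subgroup $Y_1\ge Y\cap B$ of $p'$-index
with $|Y_1:Y\cap B|=p$. Now $Y_1$ is flat by Lemma~\ref{lem:flat}(a), and
Lemma~\ref{lem:top}, applied with $Y\cap B_0\le Y\cap B\le Y_1$, shows that its
Sylow $p$-subgroups are abelian. These are Sylow $p$-subgroups of $\bar H$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The bound for $p$-solvable groups}   \label{sec:psolv}

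\subsection{A relative version}
We prove Theorem~\ref{thm:main} in the following more general form.

\begin{thm}   \label{thm:rel}
 Let $(G,N,\Psi)$ be an admissible triple with $G/N$ $p$-solvable, and let $P$ be
 a Sylow $p$-subgroup of $G/N$. Then $\dl(P)\le k(\Psi)+2$.
\end{thm}

\begin{proof}
We argue by induction on $|G:N|$ and put $k=k(\Psi)$. Enlarging $N$, we may assume
that $O_{p'}(G/N)=1$. Let $\chi_0$ be a constituent of $\Psi$ of $p'$-degree and
let $\rho\in\Irr(N)$ lie under $\chi_0$. By Lemma~\ref{lem:cliff} and induction we
may assume that $\rho$ is $G$-invariant and that $\Psi=\Psi^{[\rho]}$. We may also
assume that $G\ne N$, so that $Q=M/N:=O_p(G/N)$ is non-trivial. Let $\theta$ be as
in Lemma~\ref{lem:ext}. Then $\chi_0$ lies over $\theta\la_0$ for some linear
$\la_0\in\Irr(Q)$.

First assume that $Q$ has derived length $d\ge2$. Let $M_1/N=Q'$ and let $\eta$ be
the restriction of $\theta$ to $M_1$. It is irreducible and $G$-invariant, and it
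lies under $\chi_0$. So $(G,M_1,\Psi^{[\eta]})$ is admissible. For
$1\le i\le d-1$ choose $\beta_i\in\Irr(Q)$ whose kernel contains the term
$Q^{(i+1)}$ of the derived series but not $Q^{(i)}$. The $\beta_i$ are non-linear
and lie in distinct $G$-orbits. By Lemma~\ref{lem:ext} there are constituents
$\chi_i$ of $\Psi$ over $\theta\beta_i$; these are pairwise distinct and of degree
divisible by $p$. By Gallagher's theorem, $\theta\beta$ lies over $\eta$ only when
$Q'\le\ker\beta$, so no $\chi_i$ lies over $\eta$. Thus
$k(\Psi^{[\eta]})\le k-(d-1)$, and by induction
$$\dl(P)\le\dl(Q')+\dl(P/Q')\le(d-1)+k-(d-1)+2=k+2.$$

Now assume that $Q$ is abelian. For $\la\in\Irr(Q)$ let $k_\la$ be the number of
irreducible constituents of $\Psi$ over $\theta\la$ of degree divisible by $p$. If
$\theta\la$ lies under a constituent of $\Psi$ of $p'$-degree, then induction
applied to $(G_\la,M,\Psi^{[\theta\la]})$ gives
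$$\dl(P)\le1+\dl(P/Q)\le k_\la+3.$$
So we may assume that $k_\la=k$ for every such $\la$.

We claim that $k_\la=0$ for all $\la\ne1$. This is clear if $k=0$, so let $k>0$.
As $k_{\la_0}=k$, every constituent of $\Psi$ of degree divisible by $p$ lies over
$\theta\la_0$. Suppose that $\la_0\ne1$. Then $\theta$ is not conjugate to
$\theta\la_0$, so $k_1=0$. But $\theta$ lies under $\Psi$, hence under a
constituent of $p'$-degree, which gives $k_1=k>0$. This contradiction shows that
$\la_0=1$, and the claim follows.

Let $H=G/M$. Then $O_p(H)=1$, and $H$ acts faithfully on $\Irr(Q)$ since $G/N$ is
$p$-solvable with $O_{p'}(G/N)=1$. For $1\ne\la\in\Irr(Q)$ the character
$\theta\la$ lies under $\Psi$ and $k_\la=0$. So Lemma~\ref{lem:cliff} shows that
$H_\la=G_\la/M$ is flat and of $p'$-index in $H$. By Proposition~\ref{prop:key} the
group $P/Q$ is abelian, whence $\dl(P)\le2$.
\end{proof}

Characters induced from $p'$-subgroups vanish on $p$-singular elements, so we
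obtain the following. The case of primitive characters of $p$-complements in
solvable groups was considered in \cite[Cor.~1.3]{Co26}.

\begin{cor}
 Let $G$ be $p$-solvable and let $\alpha$ be a character of a $p'$-subgroup $H$ of
 $G$. If all irreducible constituents of $\Ind_H^G(\alpha)$ have $p'$-degree, then
 the Sylow $p$-subgroups of $G$ are metabelian.
\end{cor}

\subsection{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:rank}}

\begin{proof}[Proof of Theorem~$\ref{thm:main}$]
The Fong--Reynolds correspondence \cite[Thm~9.14]{Na98} preserves defect groups,
heights and decomposition numbers. Applying it repeatedly, we may assume that $B$
covers a $G$-invariant irreducible character of $O_{p'}(G)$. Then $D$ is a Sylow
$p$-subgroup of $G$ by Fong's theorem \cite[Thm~10.20]{Na98}, so the characters of
height zero in $B$ are those of $p'$-degree. As $\Phi_\vhi$ vanishes on
$p$-singular elements, $(G,1,\Phi_\vhi)$ is admissible with
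$k(\Phi_\vhi)=k_+(\vhi)$. Now apply Theorem~\ref{thm:rel}.
\end{proof}

\begin{proof}[Proof of Corollary~$\ref{cor:rank}$]
By the previous proof, $D$ is a Sylow $p$-subgroup of a flat $p$-solvable group.
Choose such a group $X$ of least order. By Lemma~\ref{lem:flat} we have
$O_{p'}(X)=1$, the group $Q=O_p(X)$ is abelian, and $X/Q$ acts on $\Irr(Q)$ with
orbits of $p'$-length. This action is faithful.

Suppose that $D$ is non-abelian. Then $L=O^{p'}(X/Q)\ne1$ and $O_p(L)=1$, so $L$
acts non-trivially on some $L$-composition factor $V$ of $\Irr(Q)$. The group
induced by $L$ on $V$ satisfies the hypotheses of Corollary~\ref{cor:exc}. Since
$p\ge5$ we are in case~(1), so $\dim V\ge p$. Hence $Q\cong\Irr(Q)$ has an
elementary abelian section of order $p^p$, contrary to assumption.
\end{proof}

\subsection{Sharpness}

\begin{exmp}   \label{exmp:sharp}
 Let $p$ be any prime, $F=\FF_{p^p}$ and $\sigma$ the Frobenius automorphism of
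 $F$. Consider the solvable group
 $$G=F\rtimes\GaL_1(p^p)=F\rtimes(F^\times\rtimes\langle\sigma\rangle).$$
 It has a single $p$-block, since $C_G(F)=F$. Its Sylow $p$-subgroup
 $F\rtimes\langle\sigma\rangle\cong C_p\wr C_p$ has derived length~$2$.

 The projective character $\Ind_{F^\times}^G(1)$ has degree $|G|_p$ and contains
 $1_G$, so it equals $\Phi_\vhi$ for the trivial Brauer character $\vhi$. Its
 constituents with $F$ in their kernel are characters of
 $G/FF^\times\cong C_p$, hence linear. The non-trivial characters of $F$ form a
 single $G$-orbit, with inertia quotients of order $p$. So all irreducible
 characters of $G$ lying over them have degree $p^p-1$. Thus $k_+(\vhi)=0$. This
 shows that the constant in Theorem~\ref{thm:main} and the order $p^p$ in
 Corollary~\ref{cor:rank} are optimal. For $p=2$ we have $G=\fS_4$, which is the
 example given in \cite[Sect.~4]{Co26}.
\end{exmp}

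\begin{rem}   \label{rem:cossey}
For $p\ge5$, Example~\ref{exmp:sharp} contradicts \cite[Thm~1.2]{Co26} in the
version available to us. The discrepancy arises from \cite[Lemma~2.1]{Co26}, which
states that a subgroup of $\GaL_1(p^d)$ with all orbits of $p'$-length is a
$p'$-group. The full group $\GaL_1(p^p)$ has orbits of lengths $1$ and $p^p-1$ and
order divisible by~$p$.
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Symmetric groups}   \label{sec:Sn}

We use the $p$-abacus, with runners numbered $0,\ldots,p-1$, and write $\nu$ for
the $p$-adic valuation. The following facts can be found in
\cite[Sect.~2.7, 6.1 and~6.2]{JK81}. The $p$-blocks of $\fS_n$ are labelled by
$p$-cores. The defect groups of a block of weight $w$ are the Sylow $p$-subgroups
of $\fS_{pw}$. The hook lengths of a partition $\la$ which are divisible by $p$ are
$p$ times the hook lengths $h$ of its $p$-quotient. Since
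$\nu((pw)!)=w+\nu(w!)$, the hook formula shows that for $\la$ of weight $w$ the
character $\chi^\la$ has height
\begin{equation}   \label{eq:height}
 \nu(w!)-\sum_h\nu(h).
\end{equation}

The $p$-quotients occurring in the next proof are familiar from the canonical bases
for Rouquier blocks \cite{CT02,LM02}, but we only need the branching rule.

\begin{proof}[Proof of Theorem~$\ref{thm:Sn}$]
Let $w=p^j-1$, and let $\kappa$ be the partition with $\beta$-set
$$\{1,\ p+1,\ 2p+1,\ \ldots,\ wp+1\}.$$
All beads lie at the top of runner~$1$, so $\kappa$ is a $p$-core and
$\chi^\kappa$ is projective. Hence so is its restriction $\Psi$ to $\fS_n$, where
$n=|\kappa|-1$. By the branching rule,
$$\Psi=\sum_{a=0}^w\chi^{\la(a)},$$
where $\la(a)$ arises from $\kappa$ by moving the bead in position $ap+1$ to
position $ap$.

In $\la(a)$, runner~$0$ carries a single bead in row $a$, and runner~$1$ carries
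beads in all of the rows $0,\ldots,w$ except row $a$. So all $\la(a)$ have the same
$p$-core, and $\la(a)$ has $p$-quotient
$$\big((a),(1^{w-a}),\emptyset,\ldots,\emptyset\big).$$
Thus $\Psi$ belongs to a single block $B$, of weight $w$. By \eqref{eq:height} the
height of $\chi^{\la(a)}$ is
$$\nu(w!)-\nu(a!)-\nu((w-a)!)=\nu\Big(\binom wa\Big).$$
This is zero by Lucas' theorem, because all base $p$ digits of $w$ equal $p-1$. So
$k_+(\vhi)=0$ for any $\vhi\in\IBr(B)$ such that $\Phi_\vhi$ is a summand of $\Psi$.

Finally, $pw=(p-1)(p+p^2+\cdots+p^j)$. So a defect group of $B$ is a direct product
of iterated wreath products of copies of $C_p$, the largest of which has $j$
factors. Its derived length is $j$.
\end{proof}

\begin{exmp}
 For $p=2$ and $j=2$ we have $\kappa=(4,3,2,1)$. The projective character $\Psi$ of
 $\fS_9$ has four constituents, of degrees $168$, $216$, $216$ and $168$. All have
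 height zero in a block with defect group $D_8\times C_2$.
\end{exmp}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Linear groups in their defining characteristic}   \label{sec:Lie}

Let $n\ge3$ be odd and $p>n^2$ be a prime. The idea that a simple module in
sufficiently general position occurs only in irreducible Deligne--Lusztig
characters goes back to the generic decomposition patterns of Jantzen \cite{Ja81}
and Chastkofsky \cite{Ch81}. We give a direct argument for the one module we need.

\subsection{A projective character of $\GL_n(p)$}
Let $\bG=\GL_n(\overline\FF_p)$ and $G=\GL_n(p)$. The diagonal torus has character
group $X=\ZZ^n$ and Weyl group $W=\fS_n$. Put $\rho=(n-1,\ldots,1,0)$. We write
$L(\mu)$ for the simple $\bG$-module of highest weight $\mu$, and $\chi(\mu)$ for
Weyl's character, which is defined for all $\mu\in X$. The module
$\St=L((p-1)\rho)$ has formal character $\chi((p-1)\rho)$ and restricts to the
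projective Steinberg module of $G$.

We use two further standard facts (see \cite[II.5.8, II.6.13 and~II.6.17]{Ja03}).
First, if $\sum_\nu m_\nu e(\nu)\in\ZZ[X]$ is $W$-invariant, then
\begin{equation}   \label{eq:brauer}
 \chi(\mu)\sum_\nu m_\nu e(\nu)=\sum_\nu m_\nu\,\chi(\mu+\nu).
\end{equation}
Secondly, attach to $L(\mu)$ the $W$-orbit of $\mu+\rho$ in $X/pX$. By the linkage
principle, every finite-dimensional $\bG$-module is the direct sum of components
whose composition factors are attached to a single orbit. Moreover, $\chi(\mu)$ is
an integral combination of characters of simple modules attached to the orbit of
$\mu+\rho$.

Now set $\la=(n-1)\cdot(n,n-1,\ldots,1)$. Then
$$\la+\rho=(a_1,\ldots,a_n)\qquad\text{with}\qquad a_i=n(n+1-i)-1.$$
The module $\St\otimes\St^*\otimes L(\la)$ has a submodule isomorphic to $L(\la)$.
Let $V$ be its component attached to the orbit of $\la+\rho$. Then $V$ contains
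$L(\la)$, and its restriction to $G$ is projective. Let $\Psi$ be the corresponding
ordinary character of $G$.

\begin{prop}   \label{prop:GL}
 All irreducible constituents of $\Psi$ have $p'$-degree.
\end{prop}

\begin{proof}
Write $\ch(\St^*\otimes L(\la))=\sum_\nu m_\nu e(\nu)$, and let $S$ be the set of
$\nu$ with $m_\nu\ne0$ and $\nu\in W(\la+\rho)+pX$. This set is $W$-stable. As
$(p-1)\rho+\nu+\rho\equiv\nu\pmod{pX}$, two applications of \eqref{eq:brauer} give
$$\ch V=\sum_{\nu\in S}m_\nu\,\chi((p-1)\rho+\nu)
  =\ch\St\cdot\sum_{\nu\in S}m_\nu e(\nu).$$
So $\Psi=\St_G\cdot f$, where $\St_G$ is the Steinberg character and $f(g)$ is the
Brauer lift of $\sum_{\nu\in S}m_\nu e(\nu)$ evaluated at the semisimple part of
$g$.

For $w\in W$ let $T_w\le G$ be a maximal torus of type $w$. The character $\St_G$
is a linear combination of the Deligne--Lusztig characters $R_{T_w}^G(1)$
\cite[Cor.~7.14]{DL76}. Since $f(g)$ depends only on the semisimple part of $g$, the
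character formula \cite[Thm~4.2]{DL76} gives
$R_{T_w}^G(1)\cdot f=R_{T_w}^G(f|_{T_w})$. Hence $\Psi$ is a linear combination of
the $R_{T_w}^G(\theta_{w,\nu})$ with $w\in W$ and $\nu\in S$, where
$\theta_{w,\nu}\in\Irr(T_w)$ is the Brauer lift of $\nu$. If $\theta_{w,\nu}$ is in
general position, then $\pm R_{T_w}^G(\theta_{w,\nu})$ is irreducible of degree
$|G|_{p'}/|T_w|$ by \cite[Thms~6.8 and~7.1]{DL76}. It thus suffices to show that
every $\theta_{w,\nu}$ is in general position.

Let $\nu\in S$. Then $\nu_i=b_i-p\eta_i$ with $\eta_i\in\ZZ$, where
$(b_1,\ldots,b_n)$ is a permutation of $(a_1,\ldots,a_n)$. The coordinates of the
weights of $\St$ lie between $0$ and $(p-1)(n-1)$, and those of $L(\la)$ between $0$
and $n(n-1)$. So $-(p-1)(n-1)\le\nu_i<p$. As $0\le b_i<p$, it follows that
$$0\le\eta_i\le n-1.$$

The torus $T_w$ is a direct product of groups $\FF_{p^d}^\times$, one for each cycle
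of $w$, where $d$ is the length of the cycle. Number the points of such a cycle as
$i_0,\ldots,i_{d-1}$ in such a way that $t\in\FF_{p^d}^\times$ has eigenvalue
$t^{p^r}$ in position $i_r$. On this factor, $\theta_{w,\nu}$ is the Brauer lift of
$t\mapsto t^m$ with
$$m\equiv\sum_{r=0}^{d-1}p^r\nu_{i_r}\equiv\sum_{r=0}^{d-1}p^rc_{i_r}
  \pmod{p^d-1},\qquad c_{i_r}:=b_{i_r}-\eta_{i_{r-1}},$$
the index $r$ being read modulo $d$. We have $b_i-(n-1)\le c_i\le b_i$, and the
intervals $[a_i-(n-1),a_i]$ are pairwise disjoint and contained in $[0,p-2]$. Hence
$c_1,\ldots,c_n$ are pairwise distinct. They are the base $p$ digits of the
exponents $m$, normalised by $0\le m<p^d-1$, of the various factors.

The relative Weyl group $C_W(w)$ of $T_w$ acts on these exponents by rotating their
digits and by permuting factors of the same degree. As all $n$ digits are distinct,
only the identity fixes $\theta_{w,\nu}$, as required.
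\end{proof}

\subsection{Proof of Theorem~\ref{thm:PSL}}

\begin{proof}
Since $a_1-a_n=n^2-n<p$, the weight $\la$ lies in the lowest alcove. So $L(\la)$ has
character $\chi(\la)$ (see \cite[II.5.6]{Ja03}), and
$$\dim L(\la)=\prod_{i<j}\frac{a_i-a_j}{j-i}=n^{n(n-1)/2}$$
is prime to $p$. As $\la$ is $p$-restricted, $L(\la)$ remains simple for
$\SL_n(p)$. The sum $(n-1)n(n+1)/2$ of the coordinates of $\la$ is divisible by
$n$, because $n$ is odd. So the centre of $\SL_n(p)$ acts trivially, and $L(\la)$
affords some $\vhi\in\IBr(\PSL_n(p))$ of $p'$-degree. Thus $\vhi$ has height zero,
and the defect groups of its block are the Sylow $p$-subgroups. These are isomorphic
to the group of upper unitriangular $n\times n$ matrices over $\FF_p$, which has
derived length $\lceil\log_2n\rceil$.

The restriction of $V$ to $\SL_n(p)$ is projective and contains $L(\la)$. It
therefore has the injective hull of $L(\la)$, which is also its projective cover, as
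a direct summand. The centre of $\SL_n(p)$ is a $p'$-group, so this summand has
character $\Phi_\vhi$. Hence every member of $\Irr(\vhi)$ lies under a constituent of
$\Psi$, and so has $p'$-degree by Proposition~\ref{prop:GL}. This shows that
$k_+(\vhi)=0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{99}

\bibitem{Ch81}
{\sc L. Chastkofsky}, Projective characters for finite Chevalley groups.
  \emph{J. Algebra \bf69} (1981), 347--357.

\bibitem{CT02}
{\sc J. Chuang and K. M. Tan}, Some canonical basis vectors in the basic
  $U_q(\widehat{\mathfrak{sl}}_n)$-module. \emph{J. Algebra \bf248} (2002),
  765--779.

\bibitem{Co26}
{\sc J. P. Cossey}, A height-zero type result for blocks of solvable groups.
  Preprint, arXiv:2602.24128, 2026.

\bibitem{DL76}
{\sc P. Deligne and G. Lusztig}, Representations of reductive groups over finite
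  fields. \emph{Ann. of Math. (2) \bf103} (1976), 103--161.

\bibitem{GLPST}
{\sc M. Giudici, M. W. Liebeck, C. E. Praeger, J. Saxl and P. H. Tiep},
  Arithmetic results on orbits of linear groups. \emph{Trans. Amer. Math. Soc.
  \bf368} (2016), 2415--2467.

\bibitem{GW84}
{\sc D. Gluck and T. R. Wolf}, Brauer's height conjecture for $p$-solvable
  groups. \emph{Trans. Amer. Math. Soc. \bf282} (1984), 137--152.

\bibitem{Is76}
{\sc I. M. Isaacs}, \emph{Character Theory of Finite Groups}. Academic Press,
  New York, 1976.

\bibitem{JK81}
{\sc G. James and A. Kerber}, \emph{The Representation Theory of the Symmetric
  Group}. Addison-Wesley, Reading, MA, 1981.

\bibitem{Ja81}
{\sc J. C. Jantzen}, Zur Reduktion modulo $p$ der Charaktere von Deligne und
  Lusztig. \emph{J. Algebra \bf70} (1981), 452--474.

\bibitem{Ja03}
{\sc J. C. Jantzen}, \emph{Representations of Algebraic Groups}. Second edition.
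  American Mathematical Society, Providence, RI, 2003.

\bibitem{KM13}
{\sc R. Kessar and G. Malle}, Quasi-isolated blocks and Brauer's height zero
  conjecture. \emph{Ann. of Math. (2) \bf178} (2013), 321--384.

\bibitem{LM02}
{\sc B. Leclerc and H. Miyachi}, Some closed formulas for canonical bases of Fock
  spaces. \emph{Represent. Theory \bf6} (2002), 290--312.

\bibitem{Li87}
{\sc M. W. Liebeck}, The affine permutation groups of rank three. \emph{Proc.
  London Math. Soc. (3) \bf54} (1987), 477--516.

\bibitem{MNST}
{\sc G. Malle, G. Navarro, A. A. Schaeffer Fry and P. H. Tiep}, Brauer's height
  zero conjecture. \emph{Ann. of Math. (2) \bf200} (2024), 557--608.

\bibitem{Na98}
{\sc G. Navarro}, \emph{Characters and Blocks of Finite Groups}. Cambridge
  University Press, Cambridge, 1998.

\bibitem{Ru25}
{\sc L. Ruhstorfer}, The Alperin--McKay and Brauer's height zero conjecture for
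  the prime~$2$. \emph{Ann. of Math. (2) \bf201} (2025), 379--457.

\end{thebibliography}

\end{document}
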